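# The Morris recurrences in types B, C and D by extracting one coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouvey proved Morris-type recurrences for the Kostka–Foulkes polynomials of types $B_n$, $C_n$ and $D_n$, using crystal Pieri rules and sign-reversing involutions adapted to each type. We obtain all three by multiplying two series and extracting one coefficient. The proof uses only the Weyl character formula and covers all dominant weights, including spin weights. It also corrects the explicit type $D$ formula when the highest weight has a negative last coordinate. We then deduce Lecouvey's formula for his catabolism statistic.

## 1. The theorem and its history

### Notation

Let $n\ge2$ in types $B$ and $C$, and $n\ge3$ in type $D$. As in [L2], we write weights as $\beta=(\beta_n,\dots,\beta_1)=\sum\beta_iv_i$. Our $\beta_i$ is called $\beta_{\bar i}$ there.

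The positive roots are $v_i\pm v_j$ for $i>j$, together with the $v_i$ in type $B$ and the $2v_i$ in type $C$. Their half-sum $\rho$ has $\rho_i=i-\frac12$, $i$, $i-1$ in types $B$, $C$, $D$ respectively. The Weyl group $W$ consists of the signed permutations, with an even number of sign changes in type $D$. A weight $\nu$ is dominant if $\nu_n\ge\dots\ge\nu_2\ge|\nu_1|$ and, in types $B$ and $C$, also $\nu_1\ge0$.

Write $[x^\beta]f$ for the coefficient of $x^\beta$ in $f$, and put

$$
a_\beta=\sum_{w\in W}\det(w)\,x^{w\beta},\qquad
s_\beta=\frac{a_{\beta+\rho}}{a_\rho},\qquad
\Delta=\prod_{\alpha>0}\frac1{1-qx^{-\alpha}}=\sum_\beta\mathcal P_q(\beta)\,x^{-\beta}.
$$

Here $\Delta$ is a power series in $q$ with Laurent polynomial coefficients. For dominant $\nu$ and $\mu$, the Kostka–Foulkes polynomial and the Hall–Littlewood series are

$$
K_{\nu,\mu}(q)=\sum_{w\in W}\det(w)\,\mathcal P_q\big(w(\nu+\rho)-\mu-\rho\big),
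\qquad
Q_\mu=\sum_\beta\mathcal P_q(\beta)\,s_{\mu+\beta}.
$$

The first definition says exactly that

$$
K_{\nu,\mu}(q)=[x^{\mu+\rho}]\;a_{\nu+\rho}\,\Delta. \tag{1}
$$

Primes refer to the root system of the same type and rank $n-1$, where $B_1$, $C_1$, $D_2$ correspond to $\mathfrak{so}_3$, $\mathfrak{sp}_2$, $\mathfrak{so}_4$. Thus $\mu=(\mu_n,\mu')$ and $\rho=(\rho_n,\rho')$. Write $(r)=(r,0,\dots,0)$. For dominant $\gamma$ of rank $n-1$, define tensor product multiplicities by

$$
s'_\gamma\,s'_{(r)}=\sum_\lambda p_{\gamma,r}^\lambda\,s'_\lambda,
\qquad\text{equivalently}\qquad
a'_{\gamma+\rho'}\,s'_{(r)}=\sum_\lambda p_{\gamma,r}^\lambda\,a'_{\lambda+\rho'}. \tag{2}
$$

These are the numbers denoted $b^\lambda_{\gamma,r}$, $c^\lambda_{\gamma,r}$, $d^\lambda_{\gamma,r}$ in [L2]. In all sums, $r$ and $m$ are nonnegative integers, and $\gamma,\lambda$ are dominant weights of rank $n-1$. Their coordinates are integers or half-odd integers according as those of $\mu$ are.

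### Statement

**Theorem 1.** *Put $c=2$ in types $B$ and $D$, and $c=1$ in type $C$. For all dominant weights $\mu$ and $\nu$,*

$$
Q_\mu=\sum_{r,m}\ \sum_{\gamma,\lambda}q^{r+cm}\,p_{\gamma,r}^\lambda\,K'_{\lambda,\mu'}(q)\;s_{(\mu_n+r+2m,\;\gamma)}, \tag{I}
$$

$$
K_{\nu,\mu}(q)=\sum_{k=1}^n(-1)^{n-k}\sum_{r+2m=R_k}q^{r+cm}\sum_\lambda p_{\gamma^{(k)},r}^\lambda\,K'_{\lambda,\mu'}(q). \tag{II}
$$

*Here*

$$
R_k=|\nu_k|+k-n-\mu_n,\qquad
\gamma^{(k)}=(\nu_n+1,\dots,\nu_{k+1}+1,\nu_{k-1},\dots,\nu_1),
$$

*except that if $\nu_1<0$, which occurs only in type $D$, the last coordinate of $\gamma^{(1)}$ is negated.*

### Previous work

The type $A$ recurrence is due to Morris [M]. Lecouvey proved (I) in type $C$ in [L1], and in types $B$ and $D$ in [L2, Theorems 3.2.1 and 3.2.2]. Formula (II) is [L2, Theorem 3.2.3], up to the correction explained in Section 3.

I know of no proof in types $B$, $C$, $D$ simpler than Lecouvey's. He first uses crystals to describe $p^\lambda_{\gamma,r}$ by inequalities. He then expands the raising operators and cancels terms in pairs, with four cases in type $B$ and six in type $D$. Finally he matches the surviving terms with the inequalities.

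In type $A$, Shimozono and Weyman [SW] derive a generalized Morris recurrence by generating functions. They split off the roots outside a Levi subsystem, expand their contribution in characters, and then use Demazure operators and duality of tensor multiplicities. The idea of expanding that contribution in characters is the one we use in (4) below. The reformulation (1) is standard; see [P, §1.2], where it is credited to R. K. Gupta.

### What is new

The contribution is a single short proof for the three types. We expand the alternant $a_{\nu+\rho}$ in one variable instead of straightening $Q_\mu$. The numbers $p^\lambda_{\gamma,r}$ then enter directly through their definition (2), so we never have to compute them. The proof of Theorem 1 needs no Pieri rule, crystals, involutions, Demazure operators or duality.

## 2. Proof of Theorem 1

We need the classical generating function of the one-row characters. We include its proof for completeness.

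**Lemma 2.** *Let $g(u)=1+u$, $1$, $1-u^2$ in types $B$, $C$, $D$ respectively. In rank $N\ge1$, with $N\ge2$ in type $D$,*

$$
\sum_{r\ge0}s_{(r)}u^r=\frac{g(u)}{\prod_{j=1}^N(1-ux_j)(1-u/x_j)}.
$$

*Proof.* Define monic polynomials $F_k$ of degree $k$ by $\sum_kF_k(y)u^k=g(u)/(1-yu+u^2)$. Then $F_0=1$, and for $k\ge1$ the value $F_k(x+x^{-1})$ is, in the three types,

$$
\frac{x^{k+1/2}-x^{-k-1/2}}{x^{1/2}-x^{-1/2}},\qquad
\frac{x^{k+1}-x^{-k-1}}{x-x^{-1}},\qquad
x^k+x^{-k}.
$$

Put $y_j=x_j+x_j^{-1}$. By the Weyl character formula, $s_{(r)}$ is the determinant of the rows $(F_k(y_j))_j$ for $k=0,\dots,N-2,N-1+r$, divided by the same determinant for $r=0$. Row operations turn the first $N-1$ rows into Vandermonde rows. Expanding along the last row gives

$$
s_{(r)}=\sum_j\frac{F_{N-1+r}(y_j)}{d_j},\qquad d_j=\prod_{i\ne j}(y_j-y_i).
$$

For $1-N\le r<0$ the right side vanishes, because the determinant has a repeated row. With $Y=u+u^{-1}$, partial fractions now give

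$$
u^{N-1}\sum_{r\ge0}s_{(r)}u^r
=\frac{g(u)}u\sum_j\frac1{d_j(Y-y_j)}
=\frac{g(u)}{u\prod_j(Y-y_j)}.
$$

Since $u(Y-y_j)=(1-ux_j)(1-u/x_j)$, this is the claim. ∎

### The coefficient extraction

Put $z=x_n$. We expand both factors of (1) in $z$.

Let $\delta_\nu(\beta)=[x^{\beta+\rho}]\,a_{\nu+\rho}$. Any $W'$-alternating Laurent polynomial $f$ equals $\sum_\gamma([x^{\gamma+\rho'}]f)\,a'_{\gamma+\rho'}$. Apply this to the coefficient of each power of $z$ in $a_{\nu+\rho}$:

$$
a_{\nu+\rho}=\sum_{t,\gamma}\delta_\nu(t,\gamma)\,z^{t+\rho_n}\,a'_{\gamma+\rho'}. \tag{3}
$$

By Lemma 2, the roots $v_n\pm v_j$ contribute the factor $g(q/z)^{-1}\sum_r(q/z)^rs'_{(r)}$ to $\Delta$. The only other positive root involving $v_n$ contributes $(1-q/z)^{-1}$ in type $B$ and $(1-q/z^2)^{-1}$ in type $C$. There is none in type $D$. So in all three types

$$
\Delta=\frac{\Delta'}{1-q^cz^{-2}}\sum_r(q/z)^r\,s'_{(r)}
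=\Delta'\sum_{r,m}q^{r+cm}\,z^{-r-2m}\,s'_{(r)}. \tag{4}
$$

Multiply (3) by (4), use (2), and take the coefficient of $x^{\mu+\rho}$. The power of $z$ forces $t=\mu_n+r+2m$. By (1) in ranks $n$ and $n-1$,

$$
K_{\nu,\mu}(q)=\sum_{r,m}\ \sum_{\gamma,\lambda}q^{r+cm}\,p_{\gamma,r}^\lambda\,K'_{\lambda,\mu'}(q)\;\delta_\nu(\mu_n+r+2m,\gamma). \tag{5}
$$

This is a finite sum. Formulas (I) and (II) are two ways of reading it.

### Reading (5) as (I)

Replacing $w$ by $w^{-1}$ shows that $\delta_\nu(\beta)=[x^{\nu+\rho}]\,a_{\beta+\rho}$. Hence $s_\beta=\sum_\nu\delta_\nu(\beta)s_\nu$, summed over dominant $\nu$. The coefficient of $s_\nu$ in $Q_\mu$ is therefore $\sum_\beta\mathcal P_q(\beta)\delta_\nu(\mu+\beta)$, which is $K_{\nu,\mu}(q)$ by (1). The coefficient of $s_\nu$ on the right of (I) is the right side of (5). This proves (I).

### Reading (5) as (II)

Put $\ell=\nu+\rho$. We list the pairs $(t,\gamma)$ with $t\ge\mu_n$ and $\delta_\nu(t,\gamma)\ne0$. For such a pair, $(t+\rho_n,\gamma+\rho')$ lies in $W\ell$. Its first coordinate is positive because $\mu_n\ge0$. The $|\ell_i|$ are distinct, so this coordinate is $|\ell_k|$ for a unique $k$. Equivalently, $t-\mu_n=R_k$.

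The elements of $W\ell$ with this first coordinate form one orbit of the stabilizer $W'$ of $v_n$. Exactly one of them has dominant remaining coordinates. It is

$$
(\ell_k,\ \ell_n,\dots,\ell_{k+1},\ell_{k-1},\dots,\ell_1),
$$

unless $k=1$ and $\nu_1<0$, when it is $(-\ell_1,\ \ell_n,\dots,\ell_3,-\ell_2)$. It arises from $\ell$ by a cycle of length $n-k+1$ and zero or two sign changes. Thus each $k$ with $R_k\ge0$ gives one pair, with $\gamma=\gamma^{(k)}$ and $\delta_\nu(t,\gamma)=(-1)^{n-k}$. Substitution in (5) proves (II), and Theorem 1 is proved. ∎

## 3. The correction in type D

For $\nu_1\ge0$, formula (II) is exactly [L2, Theorem 3.2.3], where the printed $\gamma_r$ should be read as $\gamma_k$. That statement has $\nu_k$ in place of $|\nu_k|$, so it omits the term $k=1$ whenever $\nu_1<0$. This term can be nonzero.

Take $D_3$, $\nu=(2,2,-2)$ and $\mu=0$. In $D_2=A_1\times A_1$ we have $K'_{(a,b),0}(q)=q^a$ for integers $a\ge|b|$ of equal parity. The Clebsch–Gordan rule gives:

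| $k$ | $R_k$ | $\gamma^{(k)}$ | weights $\lambda$ | contribution to (II) |
|---|---|---|---|---|
| 3 | 2 | $(2,-2)$ | $(4,-2),(3,-1),(2,0),(2,-2)$ | $q^6+q^5+2q^4$ |
| 2 | 1 | $(3,-2)$ | $(4,-2),(3,-1),(3,-3),(2,-2)$ | $-q^5-2q^4-q^3$ |
| 1 | 0 | $(3,-3)$ | $(3,-3)$ | $q^3$ |

The total is $q^6$. Without the last row it would be $q^6-q^3$, which has a negative coefficient. Formula (I) needs no correction.

## 4. Application: the catabolism statistic

Lecouvey applies the recurrences to a tableau formula [L2, Proposition 4.2.2]. We derive this too, without his insertion algorithms or lemmas. In this section all weights have integer coordinates. Put $n_0=1$ in types $B$ and $C$, and $n_0=3$ in type $D$.

Suppose $\mu_n\ge\nu_{n-1}$. Then $R_k<0$ for $k<n$. With $l=\nu_n-\mu_n$, formula (II) becomes

$$
K_{\nu,\mu}(q)=\sum_{r+2m=l}q^{r+cm}\sum_\lambda p^\lambda_{\nu',r}\,K'_{\lambda,\mu'}(q). \tag{6}
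$$

### Crystal conventions

We use the following standard facts from [KN].

1. Words in the letters $\bar n,\dots,\bar1,1,\dots,n$, together with $0$ in type $B$, form a crystal. The letters $\bar i$, $i$, $0$ have weights $v_i$, $-v_i$, $0$. The operator $\tilde e_i$, for $0\le i<n$, acts on a product $ww'$ through $w$ if $\varphi_i(w)\ge\varepsilon_i(w')$, and through $w'$ otherwise. In particular, a prefix of a highest weight word is a highest weight word, and $\varphi_i(ww')\ge\varphi_i(w')$.

2. For $n>n_0$, the operator $\tilde e_{n-1}$ sends $\overline{n-1}$ to $\bar n$ and $n$ to $n-1$, and kills the other letters. The operators with $i\le n-2$ kill $n$ and $\bar n$, and act on the other letters as in rank $n-1$.

3. The Kashiwara–Nakashima tableaux of shape $\nu$, identified with their column readings, form a connected component $B(\nu)$ with character $s_\nu$ and highest weight word $b_\nu$. Each has $\nu_n$ columns, and no column contains $\bar n$ twice. Every component of highest weight $\nu$ has a unique isomorphism onto $B(\nu)$, written $w\mapsto\operatorname{tab}(w)$.

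4. For $n>n_0$, the one-row tableaux are the words $n^aL\,\bar n^b$, where $L$ is a possibly empty one-row tableau of rank $n-1$.

**Lemma 3.** *Let $n>n_0$ and $\mu_n\ge\nu_{n-1}$. Consider the triples $(m,L,T')$ such that*

$$
L\in B'((r)),\quad r+2m=l,\quad T'\in B'(\nu'),\quad \operatorname{wt}(T'L)=\mu'.
$$

*The map $(m,L,T')\mapsto\operatorname{tab}(n^mL\,\bar n^{\mu_n+m}\,T')$ is a bijection from these triples onto the set $B(\nu)_\mu$ of tableaux of shape $\nu$ and weight $\mu$.*

*Proof.* Let $X$ be the set of words $UT'$, where $T'\in B'(\nu')$ and $U$ is a row of length $\nu_n$ with at least $\nu_{n-1}$ letters $\bar n$. The words in the statement are distinct elements of $X$ of weight $\mu$.

The set $X\cup\{0\}$ is stable under $\tilde e_i$ for $i\le n-2$, by Fact 2. The tableau $T'$ has no letter $n$ and at most $\nu_{n-1}$ letters $\overline{n-1}$, so

$$
\varepsilon_{n-1}(T')\le\nu_{n-1}\le\varphi_{n-1}(U).
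$$

Thus $\tilde e_{n-1}$ acts through $U$. It removes no $\bar n$, so it also preserves $X\cup\{0\}$.

If $UT'\in X$ is of highest weight, then $U=\bar n^{\nu_n}$. Hence $\varphi_i(U)=0$ for $i\le n-2$, which forces $T'=b_{\nu'}$. So $X$ lies in a single component, of highest weight $\nu$, and our map is an injection into $B(\nu)_\mu$. By (6) at $q=1$, its source and target have the same size. ∎

For the tableau $T$ corresponding to $(m,L,T')$, Lecouvey's catabolism and statistic are

$$
\operatorname{cat}(T)=\operatorname{tab}'(T'L),\qquad
\chi_n(T)=\chi_{n-1}(\operatorname{cat}T)+r+cm.
$$

The increment is $l$ in types $B$ and $D$, and $l-m$ in type $C$, as in [L2]. The initial statistic $\chi_{n_0}$ is the type $A$ charge, transported through $B_1\cong C_1\cong A_1$ or $D_3\cong A_3$.

**Corollary 4** (Lecouvey). *If $n=n_0$, or if $n>n_0$ and $\mu_{n_0+1}\ge\nu_{n-1}$, then $\chi_n$ is defined on $B(\nu)_\mu$ and*

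$$
K_{\nu,\mu}(q)=\sum_{T\in B(\nu)_\mu}q^{\chi_n(T)}.
$$

*Proof.* For $n=n_0$ the statement is, by definition, a case of the Lascoux–Schützenberger theorem [LS]: in type $A$, $K_{\nu,\mu}(q)$ is the generating function of charge on semistandard tableaux of shape $\nu$ and weight $\mu$.

Let $n>n_0$. Since $\mu_n\ge\mu_{n_0+1}$, both (6) and Lemma 3 apply. The crystal $B'(\nu')\otimes B'((r))$ is a disjoint union of crystals $B'(\lambda)$, each occurring $p^\lambda_{\nu',r}$ times.

Each pair $(\lambda,\mu')$ that occurs satisfies the hypothesis in rank $n-1$. There is nothing to check if $n-1=n_0$. Otherwise, take a highest weight word $b_{\nu'}L$ of weight $\lambda$, and delete the terminal letters $\overline{n-1}$ of $L$. The remaining prefix is of highest weight, so its weight is dominant. Its first coordinate is at most $\nu_{n-1}$ and its second is $\lambda_{n-2}$. Hence $\lambda_{n-2}\le\nu_{n-1}\le\mu_{n_0+1}$.

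By Lemma 3, induction and (6),

$$
\sum_{T\in B(\nu)_\mu}q^{\chi_n(T)}
=\sum_{r+2m=l}q^{r+cm}\sum_\lambda p^\lambda_{\nu',r}\sum_{S\in B'(\lambda)_{\mu'}}q^{\chi_{n-1}(S)}
=K_{\nu,\mu}(q).\qquad∎
$$
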